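\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\bp}{\boldsymbol{p}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{On the dimensions of the edge net of an abraded polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If the vertices of a convex polyhedron are chipped off again and again, its net of edges converges to a fractal. B\'ar\'any, Domokos and Szesztay computed the upper box-counting dimension of this set and placed it in $[1,2]$. We prove that for all regular chipping rates the Hausdorff and box-counting dimensions are bounded away from both $1$ and $2$, and we determine the covering numbers up to a bounded factor. We then find the Hausdorff dimension for arbitrary regular rates that are randomly perturbed in a sparse set of generations. For independent, identically distributed rates with a bounded density, the Hausdorff and box-counting dimensions are almost surely equal to the zero of a pressure function. In contrast, for some regular rates the Hausdorff dimension is arbitrarily close to $1$ while the box-counting dimensions are arbitrarily close to $2$.
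\end{abstract}

\section{Introduction}

\subsection{Motivation}

A pebble that hits a much larger body loses material at its corners. A simple model of this process starts with a convex polyhedron and repeatedly cuts a small pyramid off its vertices. Random cuts of polygons were considered by Krapivsky and Redner \cite{KR}. The spatial model, in which all vertices are cut in each step, was introduced by B\'ar\'any, Domokos and Szesztay \cite{BDS}. The proportions removed from the edges are called the chipping rates, and they may vary from edge to edge. Under a regularity assumption on the rates, the nets of edges converge to a compact set $X$ that resembles the Apollonian gasket.

The main theorem of \cite{BDS} identifies the upper box-counting dimension of $X$ with the critical exponent $s_0$ of a series of singular value functions, and shows that $1\le s_0\le2$. The authors expect both inequalities to be strict. They also prove that $\dim_HX=s_0$ if all rates are equal, and they regard the Hausdorff dimension for general regular rates as out of reach of the available methods.

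We confirm the strict inequalities, with a uniform gap and for the Hausdorff dimension as well, and we compute the lower box-counting dimension (Theorem~\ref{thm:main}). Next, we determine the Hausdorff dimension for arbitrary regular rates, provided that the generations $1,4,9,\ldots$ carry some noise, however small (Theorem~\ref{thm:noise}). For identically distributed random rates the answer is $s_0$ (Theorem~\ref{thm:iid}). In general it is not: the Hausdorff and box-counting dimensions can be almost as far apart as the trivial bounds allow (Theorem~\ref{thm:gap}).

For a constant rate, $X$ is a finite union of self-affine sets, and \cite{BDS} relies on the theorems of \cite{BHR,R,MS}. Li, Pan and Zhang \cite{LPZ} have recently extended that theory to every dimension, but it concerns a fixed finite family of maps. Jordan, Pollicott and Simon \cite{JPS} and, in a non-autonomous setting, Gu and Miao \cite{GM} treat random translations with deterministic matrices. The closest result with random matrices is due to B\'ar\'any, K\"aenm\"aki and Rams \cite{BKR}, who treat diagonal ones. They ask about the non-diagonal case and name two obstacles: the singular value function is not multiplicative, and no transversality estimate is available. The matrices of the chipping model are not simultaneously diagonalisable, and each rate enters both a matrix and a translation. We overcome the two obstacles for this model, though not for random matrices in general.

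Several of our tools are classical. Reading the box-counting dimension off the holes is a familiar idea for packings; see \cite{MeSa}. Lower bounds above $1$ for residual sets of packings go back to Larman \cite{L}. Maio and Ntalampekos \cite{MN} obtain them under a curvature condition on the holes. We have no such condition, and use instead the standard device of a random family of curves. The energy estimate comes from Falconer \cite{F88}, the martingale construction of random measures from \cite{F86,MW}, and the use of a connecting word from Feng \cite{Feng}.

Section~\ref{sec:model} describes the model and states the results. Theorems~\ref{thm:main}, \ref{thm:noise}, \ref{thm:iid} and \ref{thm:gap} are proved in Sections~\ref{sec:all}, \ref{sec:noise}, \ref{sec:iid} and \ref{sec:gap}, respectively. No result of \cite{BDS} is needed in the proofs.

\section{The model, its local frames, and the dimensions}\label{sec:model}

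\subsection{Chipping sequences}

Let $P_0\subset\R^3$ be a simple convex polyhedron, so that three edges meet at every vertex. Any convex polyhedron becomes simple after one chipping, so this is no restriction.

\begin{definition}[Chipping]
Suppose that $P_n$ is given. To every edge $[a,a']$ of $P_n$ attach two rates $p,q>0$ with $p+q<1$, and mark the points $a+p(a'-a)$ and $a'+q(a-a')$. Let $P_{n+1}$ be the convex hull of all marked points. The rates on the edges of $P_n$ are said to be of generation $n$, and $\bp$ denotes the family of all rates.

For $0<\delta<1/3$, we call $\bp$ {\normalfont $\delta$-regular} if the pair of rates of every edge lies in
\[
\Delta_\delta=\{(p,q):p\ge\delta,\ q\ge\delta,\ p+q\le1-\delta\}.
\]
We call $\bp$ {\normalfont regular} if it is $\delta$-regular for some $\delta$.
\end{definition}

In \cite{BDS}, regularity also requires any two rates at the same vertex to have sum less than $1-\delta$. We do not need this, so our class of rates is larger.

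In the step from $P_n$ to $P_{n+1}$, every face survives in a smaller form and every vertex is replaced by a triangular face. The combinatorics does not depend on the rates. We write $\V_n$ for the set of vertices of $P_n$, put $\V=\bigcup_n\V_n$, and set $|v|=n$ for $v\in\V_n$. For vertices of the same generation, $u\sim v$ means that they are equal or adjacent. Each $v$ has exactly four such $u$.

From now on, $\bp$ is $\delta$-regular. The constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $\delta$, on $P_0$ and on the parameters fixed in a proof, but not on vertices, generations or scales.

\subsection{Local frames and the limit set}

Number the edges at each vertex of $P_0$ by $1,2,3$. For a vertex $v$ with numbered edges, let $a_v$ be its position, let $E_{v,i}$ be the vector from $a_v$ to its $i$th neighbour, and let $A_v$ be the matrix with columns $E_{v,1},E_{v,2},E_{v,3}$. Denote by $p_{v,i}$ the rate of the $i$th edge at $v$, and by $q_{v,i}$ the rate at its other end.

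The new vertex $a_v+p_{v,i}E_{v,i}$ is called $vi$, and $v$ is its mother. Its $i$th edge is what remains of the $i$th edge of $v$, and for $j\ne i$ its $j$th edge leads to $vj$. Thus $A_{vi}=A_vC_{v,i}$. Dropping the index $v$ from the rates and writing $b=1-p_1-q_1$, we have
\begin{equation}\label{eq:C}
C_{v,1}=\begin{bmatrix}b&-p_1&-p_1\\0&p_2&0\\0&0&p_3\end{bmatrix},\qquad
\cof C_{v,1}=\begin{bmatrix}p_2p_3&0&0\\p_1p_3&bp_3&0\\p_1p_2&0&bp_2\end{bmatrix}.
\end{equation}
The other two matrices arise by permuting the indices. Here $\cof B$ is the cofactor matrix, which is multiplicative in $B$ and equals $(\det B)B^{-T}$ for invertible $B$.

Every vertex has the form $v=ow$ with $o\in\V_0$ and $w$ a word in the letters $1,2,3$. We put $C_v=A_o^{-1}A_v$. This is a product of $|v|$ matrices of the form \eqref{eq:C}, as in \cite{BDS}, and it depends on the rates only. By induction, two adjacent vertices have one of the forms
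\begin{equation}\label{eq:adj}
uij^k,\ uji^k\quad(i\ne j,\ k\ge0)\qquad\text{or}\qquad oi^k,\ o'j^k\quad(o,o'\in\V_0).
\end{equation}
Moreover, if $u\sim v$, then their mothers are also equal or adjacent.

Let $T_v$ be the tetrahedron spanned by $a_v$ and its three neighbours. The \emph{local coordinates} of a point $y$ at $v$ are the entries of $A_v^{-1}(y-a_v)$. The singular values of a matrix are denoted by $\alpha_1\ge\alpha_2\ge\alpha_3$.

\begin{lemma}\label{lem:basic}
We have $T_{vi}\subset a_v+(1-\delta)(T_v-a_v)\subset T_v$. For every word $w$ of length $n$, the matrix $B=A_v^{-1}A_{vw}$ satisfies
\begin{equation}\label{eq:sv}
\delta^{2n}\lesssim\alpha_3(B)\le\alpha_1(B)\lesssim(1-\delta)^n,
\end{equation}
with absolute constants.
\end{lemma}

\begin{proof}
In local coordinates at $v$, the vertices of $T_{vi}$ are $p_{v,1}e_1$, $p_{v,2}e_2$, $p_{v,3}e_3$ and $(1-q_{v,i})e_i$. Each has coordinate sum at most $1-\delta$, which proves the inclusion. So diameters shrink by the factor $1-\delta$ in each step, in any affine coordinates, and the upper bound in \eqref{eq:sv} follows. By \eqref{eq:C}, the matrix $C_{v,i}^{-1}$ is non-negative and its column sums are at most $\delta^{-2}$. This gives the lower bound.
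\end{proof}

Let $\Sigma=\V_0\times\{1,2,3\}^{\mathbb N}$. For $x\in\Sigma$, let $x|_n\in\V_n$ be its prefix of generation $n$, and let $[v]$ be the set of sequences that start with $v$. By Lemma~\ref{lem:basic}, the tetrahedra $T_{x|_n}$ shrink to a point $\pi(x)$, and $\pi$ is continuous. We put
\[
X=\pi(\Sigma)=\bigcap_n\bigcup_{v\in\V_n}T_v,\qquad X_v=\pi([v]).
\]
The net of edges of $P_n$ lies in $\bigcup_{v\in\V_n}T_v$ and meets each of these tetrahedra. Hence it converges to $X$ in the Hausdorff metric, and $X$ is the limit set of \cite{BDS}.

The point $z_{v,i}=\pi(viii\cdots)$ is the only point of the $i$th edge of $v$ that is never chipped off. Each of the two parts into which it divides this edge has relative length at least $\delta$. Furthermore,
\begin{equation}\label{eq:corners}
z_{vi,i}=z_{v,i},\qquad z_{vi,j}=z_{vj,i}\quad(i\ne j).
\end{equation}

\begin{lemma}\label{lem:sep}
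If $u,v\in\V_n$ and $u\not\sim v$, then $\operatorname{dist}(X_v,T_u)\gtrsim\delta^{2n}$.
\end{lemma}

\begin{proof}
Use local coordinates at $v$. They are non-negative on $P_n$. A vertex of $P_n$ other than $v$ has coordinate sum at least $1$, since otherwise it would be a non-extreme point of $T_v\subset P_n$. So the sum is at least $1$ on $T_u$. It is at most $1-\delta$ on $X_v$, by Lemma~\ref{lem:basic}. Now apply \eqref{eq:sv}.
\end{proof}

For $x\in[v]$, let $\zeta^v(x)\in[0,1]^3$ be the vector of local coordinates of $\pi(x)$ at $v$. It depends only on the rates of the edges at the vertices $x|_k$ with $k\ge|v|$. Put $\zeta_0^v=1-\zeta^v_1-\zeta^v_2-\zeta^v_3$, so that $\zeta_0^v\ge\delta$. On $[vi]$ we have $\zeta^v=p_{v,i}e_i+C_{v,i}\zeta^{vi}$, that is,
\begin{equation}\label{eq:rec}
\zeta^v_i=p_{v,i}\zeta_0^{vi}+(1-q_{v,i})\zeta_i^{vi},\qquad \zeta^v_j=p_{v,j}\zeta_j^{vi}\quad(j\ne i).
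\end{equation}
In particular, $\zeta_i^v\ge\delta^2$ on $[vi]$. Let $v=x|_n$, and let $m$ be the number of letters of $x$ that follow $v$ before the first $j$ appears. If $m=\infty$, then $\zeta^v_j(x)=0$. Otherwise \eqref{eq:rec} gives
\begin{equation}\label{eq:prod}
\delta^2\prod_{k=n}^{n+m-1}p_{x|_k,j}\le\zeta^v_j(x)\le\prod_{k=n}^{n+m-1}p_{x|_k,j}.
\end{equation}

\subsection{The box-counting dimensions}

Let $N_r(X)$ be the least number of balls of radius $r$ that cover $X$. The lower and upper box-counting dimensions are the lower and upper limits of $-\log N_r(X)/\log r$ as $r\to0$. The singular value function of \cite{F88} is $\varphi^s(B)=\alpha_1(B)^s$ for $0\le s\le1$, and
\begin{equation}\label{eq:phi}
\varphi^s(B)=\alpha_1(B)\alpha_2(B)^{s-1}=\|B\|^{2-s}\|\cof B\|^{s-1}\qquad\text{for }1\le s\le2.
\end{equation}
It is submultiplicative. We will often use the fact that $B[0,1]^3$ can be covered by $O(\alpha_1(B)/\alpha_2(B))$ balls of radius $\alpha_2(B)$. Put
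\[
s_0=\inf\Big\{s\in[0,2]:\sum_{v\in\V}\varphi^s(C_v)<\infty\Big\},\qquad
\Theta(r)=\sum_{v\in\V:\ \alpha_2(C_v)\le r}\alpha_1(C_v)\alpha_2(C_v).
\]

\begin{theorem}\label{thm:main}
For every $\delta$ there is $\kappa=\kappa(\delta)>0$ such that, for every $P_0$ and all $\delta$-regular rates,
\[
1+\kappa\le\dim_HX\le\underline{\dim}_BX\le\overline{\dim}_BX=s_0\le2-\kappa .
\]
Moreover, $N_r(X)\asymp r^{-2}\Theta(r)$ for $0<r<1$. In particular,
\[
\underline{\dim}_BX=2-\limsup_{r\to0}\frac{\log\Theta(r)}{\log r}.
\]
\end{theorem}

The equality $\overline{\dim}_BX=s_0$ is the theorem of \cite{BDS}, here for the larger class of rates.

\subsection{The Hausdorff dimension}

Many long and thin tetrahedra $T_v$ may stand side by side along the boundary of a face, and it is then cheaper to cover them together. To allow for this, we use boxes in local coordinates. For a vector $t$, let $D_t$ be the diagonal matrix with diagonal $t$. For $t\in(0,1]^3$, put
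\[
[v;t]=\{x\in[v]:\zeta_j^v(x)\le t_j\text{ for }j=1,2,3\}.
\]

\begin{definition}[Admissible measures]
A Borel probability measure $\mu$ on $\Sigma$ is {\normalfont $s$-admissible} for $\bp$ if
\[
\sup_{v\in\V,\ t\in(0,1]^3}\frac{\mu[v;t]}{\varphi^s(C_vD_t)}<\infty .
\]
Let $s_H(\bp)$ be the supremum of those $s\in[1,2]$ for which such a measure exists.
\end{definition}

This number depends only on the rates. By \eqref{eq:prod}, the sets $[v;t]$ are described, up to a bounded factor in $t$, by products of rates.

\begin{theorem}\label{thm:noise}
For all regular rates, $\dim_HX\le s_H(\bp)$.

Prescribe arbitrary pairs from $\Delta_\delta$ in all generations other than $1,4,9,16,\ldots$. On the edges of these remaining generations, let the pairs of rates be independent $\Delta_\delta$-valued random vectors with uniformly bounded densities. Then almost surely
\[
\dim_HX=s_H(\bp)=\max_{\bp'}\dim_HX(\bp'),
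\]
where $\bp'$ runs over all $\delta$-regular families that contain the prescribed rates.
\end{theorem}

In particular, the almost sure value does not depend on the distribution of the noise. When all edges behave alike, it is given by a pressure formula.

\begin{theorem}\label{thm:iid}
Let the pairs of rates of all edges be independent and identically distributed on $\Delta_\delta$, with a bounded density that is symmetric in $p$ and $q$. Then the function
\[
\mathcal P(s)=\lim_{n\to\infty}\frac1n\log\E\sum_{v\in\V_n}\varphi^s(C_v)
\]
has a unique zero $s_*$ in $[0,2]$, we have $1<s_*<2$, and almost surely
\[
\dim_HX=\underline{\dim}_BX=\overline{\dim}_BX=s_0=s_*.
\]
\end{theorem}

So $\dim_HX=s_0$ for almost every $\delta$-regular family, with respect to the product of the normalised Lebesgue measures on $\Delta_\delta$. The word ``almost'' cannot be removed.

\begin{theorem}\label{thm:gap}
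For every $P_0$ and $\varepsilon>0$ there are regular rates for which
\[
\dim_HX<1+\varepsilon\qquad\text{and}\qquad\underline{\dim}_BX>2-\varepsilon .
\]
These rates take only two values, and they are also regular in the narrower sense of \cite{BDS}.
\end{theorem}

We do not claim that $\dim_HX=s_H(\bp)$ for every deterministic family. Since Theorems~\ref{thm:noise} and \ref{thm:iid} require densities, they do not contain the result of \cite{BDS} on constant rates.

\section{The dimensions of the edge net with regular rates}\label{sec:all}

\subsection{Singular values and faces}

Let $P_\infty=\bigcap_nP_n$. The vertex $v$ is replaced by the triangle $\Phi_v$ with vertices $a_{v1},a_{v2},a_{v3}$. We put $F_v=\Phi_v\cap P_\infty$, so that $F_v\subset T_v\cap\partial P_\infty$. For $m>|v|$, the set $\Phi_v\cap P_m$ is a face of $P_m$, and distinct vertices give distinct faces. Hence the sets $F_v$ overlap only in sets of zero area.

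We will use the following fact. For a compact convex set $T$ with interior points,
\begin{equation}\label{eq:convex}
\Area(T\cap\partial P_\infty)\le\Area(\partial T).
\end{equation}
Indeed, the nearest point projection onto $T\cap P_\infty$ is $1$-Lipschitz, and the image of $\partial T$ contains $T\cap\partial P_\infty$.

\begin{lemma}\label{lem:face}
We have $\Area(F_v)\asymp\alpha_1(C_v)\alpha_2(C_v)$. Every point of $F_v$ is within distance $O(\alpha_2(C_v))$ of $X$.
\end{lemma}

\begin{proof}
The triangle $\Phi_v$ is a translate of $A_oB\operatorname{conv}(e_1,e_2,e_3)$, where $o\in\V_0$ is the ancestor of $v$ and $B=C_v\operatorname{diag}(p_{v,1},p_{v,2},p_{v,3})$. So its area is comparable to $\|(\cof B)(1,1,1)^T\|$. By \eqref{eq:C}, the matrix $\cof B$ is non-negative. Hence this norm is comparable to $\|\cof B\|\asymp\alpha_1(C_v)\alpha_2(C_v)$.

The convex set $F_v$ contains the points $z_{v1,2},z_{v2,3},z_{v3,1}$. They divide the sides of $\Phi_v$ at relative positions $\lambda_1,\lambda_2,\lambda_3\in[\delta,1-\delta]$. The triangle they span has relative area $\prod\lambda_i+\prod(1-\lambda_i)\ge\delta^3$, which proves the first claim.

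The set $T_v$ lies within $O(\alpha_2(C_v))$ of a line, so every disc in $\Phi_v$ has radius $O(\alpha_2(C_v))$. Thus every point of $F_v$ is that close to the boundary of the polygon $\Phi_v\cap P_m$, which consists of edges of $P_m$. Let $m\to\infty$.
\end{proof}

\begin{lemma}\label{lem:cover}
We have $N_r(X)\asymp r^{-2}\Theta(r)$ for $0<r<1$.
\end{lemma}

\begin{proof}
Along each $x\in\Sigma$, stop at the first vertex $v$ with $\alpha_2(C_v)\le r$. By \eqref{eq:sv}, $\alpha_2(C_v)\asymp r$. So $T_v$ is covered by $O(r^{-2}\alpha_1(C_v)\alpha_2(C_v))$ balls of radius $r$. These tetrahedra cover $X$, and the upper bound follows.

Conversely, cover $X$ by $N_r(X)$ balls of radius $r$. After an enlargement by a constant factor, they cover every $F_v$ with $\alpha_2(C_v)\le r$. Lemma~\ref{lem:face} and \eqref{eq:convex} then give $\Theta(r)\lesssim r^2N_r(X)$.
\end{proof}

\subsection{Upper bound}

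\begin{lemma}\label{lem:decay}
There is $\eta=\eta(\delta)>0$ such that $\sum_{v\in\V_n}\alpha_1(C_v)\alpha_2(C_v)\lesssim(1-\eta)^n$.
\end{lemma}

\begin{proof}
It is enough to treat the descendants of one $o\in\V_0$. An affine map does not change the matrices $C_v$, so we may assume that $A_o$ is the identity. For these vertices the constants in Lemma~\ref{lem:face} then depend only on $\delta$.

Let $m(v)=\sum_w\Area(F_{vw})$, where $w$ runs over all finite words, including the empty one. By \eqref{eq:convex},
\[
m(v)\le\Area(\partial T_v)\lesssim\alpha_1(C_v)\alpha_2(C_v)\lesssim\Area(F_v).
\]
Therefore $\sum_im(vi)=m(v)-\Area(F_v)\le(1-\eta)m(v)$ for some $\eta=\eta(\delta)>0$. Iterate this, and use $\alpha_1(C_v)\alpha_2(C_v)\lesssim m(v)$.
\end{proof}

\subsection{Lower bound}

For $v=ow$, let $h(v)$ be the number of places at which two consecutive letters of $w$ differ. By \eqref{eq:adj}, $|h(u)-h(v)|\le1$ whenever $u\sim v$.

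\begin{lemma}\label{lem:curve}
There are random sets $\mathcal R_n\subset\V_n$ such that $\PP(v\in\mathcal R_n)\le(3/4)^{h(v)/2}$ for all $v\in\V_n$, and such that $\Gamma=\bigcap_n\bigcup_{v\in\mathcal R_n}T_v$ is a connected subset of $X$ with more than one point.
\end{lemma}

\begin{proof}
Each selected vertex will carry a pair of distinct letters. Let $\mathcal R_0$ consist of one vertex $o$, with the pair $\{1,2\}$. Suppose that $v\in\mathcal R_n$ carries $\{i,j\}$, and let $k$ be the third letter. Toss a fair coin, independently of everything else.
\begin{itemize}
\item On heads, select $vi$ and $vj$, both with the pair $\{i,j\}$.
\item On tails, select $vi$, $vk$ and $vj$, with the pairs $\{i,k\}$, $\{i,j\}$ and $\{k,j\}$, respectively.
\end{itemize}
Think of $v$ as joining $z_{v,i}$ to $z_{v,j}$. By \eqref{eq:corners}, in both cases the selected children form a chain that joins the same two points. So the sets $\bigcup_{v\in\mathcal R_n}T_v$ are compact, connected and decreasing, and they contain $z_{o,1}$ and $z_{o,2}$. Hence $\Gamma$ has the stated properties.

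Let $a\ne b$ be letters, and condition on a history in which $v\in\mathcal R_n$ carries $\{i,j\}$. If $a=k$, then $va$ is selected with probability $1/2$. If $a\ne k$, then with probability $1/2$ the pair of $va$ omits $b$, and in that case $vab$ is selected with probability $1/2$. So $vab$ is always selected with conditional probability at most $3/4$. Finally, a word with $h$ changes contains at least $h/2$ disjoint subwords $ab$ with $a\ne b$.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $\dim_HX\ge1+\kappa$ for some $\kappa=\kappa(\delta)>0$.
\end{lemma}

\begin{proof}
Put $\tau=\delta/4$, and define $\gamma>0$ by $\tau^{-\gamma}=1+\delta/2$. Then
\[
\#\{v\in\V_n:h(v)<\gamma n\}\le\tau^{-\gamma n}\sum_{v\in\V_n}\tau^{h(v)}\lesssim\tau^{-\gamma n}(1+2\tau)^n=(1+\delta/2)^{2n}.
\]
Since $(1+\delta/2)^2(1-\delta)<1$, the diameters of the corresponding tetrahedra are summable over all generations. Hence $\mathcal H^1(X\setminus\bigcup_NY_N)=0$, where
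\[
Y_N=\{\pi(x):h(x|_n)\ge\gamma n\text{ for all }n\ge N\}.
\]

Let $y=\pi(x)\in Y_N$, with $x$ as in this definition, and let $r$ be small in terms of $N$. By Lemma~\ref{lem:sep}, there is $n\ge N$ with $\delta^{2n}\asymp r$ such that $B(y,r)$ meets $T_u$, $u\in\V_n$, only if $u\sim x|_n$. By Lemma~\ref{lem:curve},
\[
\PP(\Gamma\cap B(y,r)\ne\emptyset)\le4(3/4)^{(\gamma n-1)/2}\lesssim r^\kappa,\qquad\kappa=\frac{\gamma\log(4/3)}{4\log(1/\delta)}.
\]

Suppose that $\mathcal H^{1+\kappa}(X)=0$. Then $Y_N$ can be covered by balls centred in $Y_N$ whose radii have $\sum r_i^{1+\kappa}$ as small as we like. The expected sum of the radii of those balls that meet $\Gamma$ is $O(\sum r_i^{1+\kappa})$. By Fatou's lemma, $\mathcal H^1(\Gamma\cap Y_N)=0$ almost surely. This holds for every $N$, so $\mathcal H^1(\Gamma)=0$ almost surely. But a connected set with more than one point has positive length.
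\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:cover} and \ref{lem:lower} give the covering numbers and the lower bound. By Lemma~\ref{lem:decay} and \eqref{eq:sv}, for $1\le s\le2$,
\[
\sum_{v\in\V_n}\varphi^s(C_v)\lesssim\big((1-\eta)\delta^{-2(2-s)}\big)^n.
\]
So $s_0\le2-\kappa$, after decreasing $\kappa(\delta)$ if necessary.

If $\sum_v\varphi^s(C_v)<\infty$ for some $s\in[1,2]$, then $\Theta(r)=O(r^{2-s})$, and hence $\overline{\dim}_BX\le s$. As $\overline{\dim}_BX>1$, the series diverges for $s=1$, and so also for $s<1$. Thus $\overline{\dim}_BX\le s_0$.

Conversely, let $\overline{\dim}_BX<\sigma<s\le2$. The vertices with $2^{-k-1}<\alpha_2(C_v)\le2^{-k}$ contribute $O(2^{k(2-s)}\Theta(2^{-k}))=O(2^{-k(s-\sigma)})$ to the series. Only finitely many vertices have $\alpha_2(C_v)>1/2$. So the series converges, and $s_0\le\overline{\dim}_BX$.
\end{proof}

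\section{The Hausdorff dimension of the edge net with perturbed rates}\label{sec:noise}

\subsection{Upper bound}

\begin{lemma}\label{lem:ub}
For all regular rates, $\dim_HX\le s_H(\bp)$.
\end{lemma}

\begin{proof}
Let $1<s<\dim_HX$. By Frostman's lemma, $X$ carries a probability measure $\nu$ with $\nu(B(y,r))\lesssim r^s$ for all $y$ and $r$. Since $\pi$ is a continuous surjection between compact spaces, $\nu=\pi_*\mu$ for some $\mu$; see \cite[Theorems 8.8 and 1.20]{M}. The set $\pi([v;t])$ lies in $a_v+A_vD_t[0,1]^3$. Covering this box by balls of radius $\alpha_2(A_vD_t)$ gives $\mu[v;t]\lesssim\varphi^s(C_vD_t)$.
\end{proof}

\subsection{Two integral estimates}

The first estimate is an elementary inequality of Remez type. The second is a version with a translation of the integral estimate in \cite{F88}.

\begin{lemma}\label{lem:remez}
Let $\xi_1,\ldots,\xi_k$ be independent random points of $[0,1]^2$ with densities at most $M$. Let $f$ be a real function that is affine in each of these points separately. Then for every $y\in([0,1]^2)^k$ with $f(y)\ne0$,
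\[
\E|f(\xi_1,\ldots,\xi_k)|^{-1/2}\le(6M)^k|f(y)|^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $g$ be affine on $[0,1]^2$ with $\max|g|=1$. If both slopes of $g$ are at most $1/4$ in modulus, then $|g|\ge1/2$. Otherwise we integrate first in a variable with a larger slope. In both cases $\int|g|^{-1/2}\le4\sqrt2<6$. By scaling, this proves the case $k=1$. In general, replace $\xi_i$ by $y_i$ for one index at a time.
\end{proof}

\begin{lemma}\label{lem:falconer}
Let $1<s<2$, and let $\xi$ be a random point of $[0,1]^3$ with density at most $M$. For every $y\in\R^3$ and every matrix $B$ of rank at least $2$,
\[
\E\|y+B\xi\|^{-s}\le K(s)M/\varphi^s(B).
\]
\end{lemma}

\begin{proof}
The singular value decomposition gives $\|y+B\xi\|^2\ge\alpha_1^2(u_1-c_1)^2+\alpha_2^2(u_2-c_2)^2$. Here $c_1,c_2$ are constants, and $u_1,u_2$ are two orthonormal coordinates of $\xi$. Their joint density is at most $2M$ and vanishes outside $[-2,2]^2$. As $s>1$, integration over $u_1\in\R$ leaves a constant multiple of $\alpha_1^{-1}\alpha_2^{1-s}|u_2-c_2|^{1-s}$. As $s<2$, the integral of the last factor over $[-2,2]$ is bounded uniformly in $c_2$.
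\end{proof}

\subsection{Lower bound}

Let $\bp$ be the random family of Theorem~\ref{thm:noise}. An admissible measure for $\bp$ depends on the noise in a way that we cannot control. We therefore take the measure from a deterministic family $\bp'$, and show that it works for $\bp$.

\begin{prop}\label{prop:key}
Let $\bp'$ be any deterministic $\delta$-regular family that contains the prescribed rates. Then $\dim_HX(\bp)\ge s_H(\bp')$ almost surely.
\end{prop}

Objects that belong to $\bp'$ will carry a prime. We know that $s_H(\bp')>1$. Fix $1<\sigma<s<s_H(\bp')$, and fix $0<\varepsilon<(s-\sigma)\log\frac1{1-\delta}$. Admissibility passes to smaller exponents, so there is an $s$-admissible measure $\mu$ for $\bp'$. By \eqref{eq:sv}, $\mu[v]\lesssim(1-\delta)^{|v|}$. In particular, $\mu$ has no atoms.

Choose an integer $L$ with $3(1-\delta)^L<1$. Call $x\in\Sigma$ \emph{$n$-mixed} if the $Ln$ letters that follow $x|_n$ are not all equal. The remaining sequences have measure $O(3^n(1-\delta)^{Ln})$. So $\mu$-almost every $x$ is $n$-mixed for all large $n$.

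Put $\theta=\delta^{L+2}$. Given $x$ and $n\ge1$, write $v=x|_n$. Define $t=t(x,n)\in(0,1]^3$ by letting $t_j$ be the least integer power of $2$ with
\[
t_j\ge\max\{(\zeta')^v_j(x),\theta^n\}.
\]
This vector is deterministic, and for a given $n$ it takes $O(n^3)$ values. Since $x\in[v;t]'$, admissibility gives
\begin{equation}\label{eq:adm}
\int_{[v]}\frac{d\mu(x)}{\varphi^s(C'_vD_{t(x,n)})}\lesssim n^3\qquad(v\in\V_n).
\end{equation}
The notation $v$ and $t$ is kept in the next three lemmas.

\begin{lemma}\label{lem:compare}
Let $x$ be $n$-mixed, and let $\zeta=\zeta^v(x)$. For every realisation of $\bp$,
\[
\varphi^s(C_vD_t)\le e^{O(\sqrt n)}\varphi^s(C_vD_\zeta).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:prod}, two coordinates of $\zeta$ are at least $\delta^{Ln+2}$. Together with \eqref{eq:sv}, this gives $\alpha_2(C_vD_\zeta)\gtrsim\theta^n$. Put $\bar\zeta_j=\max\{\zeta_j,\theta^n\}$. Then $\|C_vD_{\bar\zeta}-C_vD_\zeta\|\lesssim\theta^n$. Singular values are $1$-Lipschitz in the operator norm, so $\varphi^s(C_vD_{\bar\zeta})\lesssim\varphi^s(C_vD_\zeta)$.

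By submultiplicativity, it remains to show that $t_j\le e^{O(\sqrt n)}\bar\zeta_j$. This is clear if $(\zeta')^v_j(x)\le\theta^n$. Otherwise the number $m$ in \eqref{eq:prod} satisfies $(1-\delta)^m>\theta^n$, so $m=O(n)$. The products in \eqref{eq:prod} for $\bp$ and $\bp'$ then differ in $O(\sqrt n)$ factors only, and all factors lie in $[\delta,1]$.
\end{proof}

Consider the event
\[
G(x,n)=\big\{\varphi^s(C_vD_t)\ge e^{-\varepsilon n}\varphi^s(C'_vD_t)\big\}.
\]
It depends only on the rates of the generations before $n$.

\begin{lemma}\label{lem:good}
For every $x$, the event $G(x,n)$ fails with probability at most $e^{-\varepsilon n/2+O(\sqrt n)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:C}, the entries of $C_{u,i}$ and of $\cof C_{u,i}$ are affine in the pair of rates of each edge separately. Different factors of $C_v$ belong to different generations. So the entries of $C_vD_t$ and $\cof(C_vD_t)$ have the same property, and they involve at most $3\sqrt n$ random pairs.

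For each of these two matrices, choose an entry whose modulus at $\bp'$ is at least a third of the norm at $\bp'$. Apply Lemma~\ref{lem:remez} to this entry, and then Markov's inequality. It follows that the norm at $\bp$ is less than $e^{-\varepsilon n}$ times the norm at $\bp'$ with probability at most $e^{-\varepsilon n/2+O(\sqrt n)}$. Now use \eqref{eq:phi}.
\end{proof}

\begin{lemma}\label{lem:trans}
Let $n$ be a square, let $x$ be $n$-mixed, and let $y|_n\not\sim x|_n$. Then
\[
\E\big(\mathbf 1_{G(x,n)}\|\pi(x)-\pi(y)\|^{-s}\big)\le\frac{e^{\varepsilon n+O(\sqrt n)}}{\varphi^s(C'_vD_t)}.
\]
\end{lemma}

\begin{proof}
Let $x|_{n+1}=vi$, and condition on all rates except those of the three edges at $v$. None of these edges ends at $y|_n$. So the conditioning fixes $\pi(y)$, as well as $a_v$, $A_v$, $\zeta^{vi}=\zeta^{vi}(x)$ and the event $G(x,n)$. By \eqref{eq:rec}, $\zeta=\zeta^v(x)=D_\tau\xi$, where
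\[
\tau_i=1,\quad\xi_i=p_{v,i}\zeta^{vi}_0+(1-q_{v,i})\zeta_i^{vi},\qquad
\tau_j=\zeta_j^{vi},\quad\xi_j=p_{v,j}\quad(j\ne i).
\]
The coordinates of $\xi\in[0,1]^3$ depend on three different edges, so they are conditionally independent. Their densities are uniformly bounded, because $\zeta_0^{vi}\ge\delta$. Since $x$ is $n$-mixed, $D_\tau$ has rank at least $2$.

We have $\pi(x)-\pi(y)=a_v-\pi(y)+A_vD_\tau\xi$. By Lemma~\ref{lem:falconer}, the conditional expectation of $\|\pi(x)-\pi(y)\|^{-s}$ is $O(1/\varphi^s(C_vD_\tau))$. Moreover, $\varphi^s(C_vD_\tau)\ge\varphi^s(C_vD_\zeta)$ for every value of $\xi$. Lemma~\ref{lem:compare} and the definition of $G(x,n)$ finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $\Omega_N$ be the random set of those $x$ for which, for every $n\ge N$, the sequence $x$ is $n$-mixed and $G(x,n)$ holds. By Lemma~\ref{lem:good}, the Borel--Cantelli lemma and Fubini's theorem, $\mu(\bigcup_N\Omega_N)=1$ almost surely.

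Let $n(x,y)$ be the least square $n\ge1$ with $x|_n\not\sim y|_n$. For a given $y$, there are at most four $x$ for which no such square exists. So $n(x,y)$ is finite for $\mu\times\mu$-almost every pair. Put
\[
I_n=\iint_{n(x,y)=n}\mathbf 1_{\Omega_N}(x)\,\|\pi(x)-\pi(y)\|^{-\sigma}\,d\mu(x)\,d\mu(y).
\]
Each $I_n$ is finite by Lemma~\ref{lem:sep}.

Let $n=k^2\ge\max\{N,4\}$, and let $m=(k-1)^2$. If $n(x,y)=n$, then $x|_m\sim y|_m$. This has two consequences. First, $\|\pi(x)-\pi(y)\|\lesssim(1-\delta)^m$. Second, for a given $y$ there are at most $4\cdot3^{2k}$ possibilities for $x|_n$. By Lemma~\ref{lem:trans} and \eqref{eq:adm},
\[
\E I_n\lesssim(1-\delta)^{(s-\sigma)m}\,e^{\varepsilon n+O(\sqrt n)}\,3^{2k}n^3 .
\]
This is summable by the choice of $\varepsilon$. Thus, almost surely, $\pi_*(\mu|_{\Omega_N})$ has finite $\sigma$-energy for every $N$, and it is non-zero for some $N$. Hence $\dim_HX\ge\sigma$; see \cite[Chapter 8]{M}. Let $\sigma\to s_H(\bp')$.
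\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
The first claim is Lemma~\ref{lem:ub}.

The set $X$ depends continuously on the rates, and Hausdorff content is upper semicontinuous on compact sets. So $\dim_HX$ is a Borel function of the rates. For $v\in\V_n$, the set $X_v$ is an invertible affine image of $\zeta^v([v])$, which does not depend on the generations before $n$. By Kolmogorov's zero-one law, $\dim_HX$ is almost surely equal to a constant $d$.

By Lemma~\ref{lem:ub} and Proposition~\ref{prop:key},
\[
\dim_HX(\bp')\le s_H(\bp')\le d
\]
for \emph{every} $\delta$-regular $\bp'$ that contains the prescribed rates. In particular, this applies to each realisation of $\bp$, and for almost every realisation the left-hand side equals $d$.
\end{proof}

\section{The Hausdorff dimension of the edge net with identically distributed rates}\label{sec:iid}

We now work under the assumptions of Theorem~\ref{thm:iid}. Fix $o\in\V_0$, and put
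\[
S_n(s)=\E\sum_{w\in\{1,2,3\}^n}\varphi^s(C_{ow}).
\]
The factors of $C_v$ belong to different generations, so they are independent. By the symmetry of the density, the law of $C_{v,i}$ depends only on $i$. Hence $S_n(s)$ does not depend on $o$ and is submultiplicative in $n$, and the limit $\mathcal P(s)$ exists. By \eqref{eq:sv}, $\mathcal P$ is continuous and strictly decreasing. We have $\mathcal P(0)=\log3$, and $\mathcal P(2)<0$ by Lemma~\ref{lem:decay}. So there is a unique zero $s_*<2$.

For $s>s_*$, the series $\sum_v\varphi^s(C_v)$ has finite expectation. Therefore $s_0\le s_*$ almost surely, and $s_*>1$ by Theorem~\ref{thm:main}. For the rest of the section we fix $1<s<s_*$, so that $S_n(s)\to\infty$.

\subsection{A connecting word}

Let $\omega=1231$.

\begin{lemma}\label{lem:connect}
There is $c>0$ such that $\E\varphi^s(BC_{o\omega}B')\ge c\,\varphi^s(B)\varphi^s(B')$ for all deterministic invertible matrices $B$ and $B'$.
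\end{lemma}

\begin{proof}
Put $Q=C_{o\omega}$, and let $e_{ij}$ denote the matrix units. By \eqref{eq:C}, as the rates vary, the matrices $C_{v,i}$ span the space generated by the diagonal matrices and $e_{ij}+e_{ik}$, where $\{i,j,k\}=\{1,2,3\}$. Their cofactor matrices span the space generated by the diagonal matrices, $e_{ji}$ and $e_{ki}$.

The four factors of $Q$ vary independently. So the span of the values of $Q$ contains every product of four elements of the corresponding spans. Each letter of $\omega$ occurs somewhere before the last place, and $(e_{ij}+e_{ik})e_{jj}=e_{ij}$. It follows that the values of $Q$ span all $3\times3$ matrices. The same is true of $\cof Q$.

Thus, for any unit vectors $y_1,\ldots,y_4$, both $\langle y_1,Qy_2\rangle$ and $\langle y_3,(\cof Q)y_4\rangle$ are non-zero polynomials in the rates. As the rates have a density, both are almost surely non-zero. By continuity and compactness,
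\[
c=\min_{y_1,\ldots,y_4}\E\Big(|\langle y_1,Qy_2\rangle|^{2-s}\,|\langle y_3,(\cof Q)y_4\rangle|^{s-1}\Big)>0 .
\]
If $y_1$ and $y_2$ are the appropriate leading singular vectors of $B$ and $B'$, then $\|BQB'\|\ge\|B\|\|B'\||\langle y_1,Qy_2\rangle|$. The cofactor matrices satisfy an inequality of the same form. Now use \eqref{eq:phi}.
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{lem:measure}
With positive probability, there is an $s$-admissible measure for $\bp$.
\end{lemma}

\begin{proof}
Choose $N$ with $cS_N(s)\ge2$, and put $\ell=N+4$. In this proof, $w$ and $w_i$ run over words of length $N$. Let $\mathcal T_k\subset\V_{k\ell}$ be the set of vertices $o\,\omega w_1\cdots\omega w_k$. Let $\mathcal F_k$ be the $\sigma$-algebra generated by the rates of the generations before $k\ell$. For $v\in\mathcal T_k$, independence and Lemma~\ref{lem:connect} give
\[
\lambda_v:=\frac{\E\big(\sum_w\varphi^s(C_{v\omega w})\,\big|\,\mathcal F_k\big)}{\varphi^s(C_v)}\ge cS_N(s)\ge2 .
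\]
Define weights by
\[
W_o=1,\qquad W_{v\omega w}=W_v\,\frac{\varphi^s(C_{v\omega w})}{\lambda_v\,\varphi^s(C_v)} .
\]
Then $W_v\le2^{-k}\varphi^s(C_v)$. If $v$ descends from $u\in\mathcal T_j$, then submultiplicativity and \eqref{eq:sv} also give $W_v\lesssim2^{-(k-j)}W_u$.

The variables $Y_v=\sum_wW_{v\omega w}-W_v$ have conditional mean zero given $\mathcal F_k$, and $|Y_v|\lesssim W_v$. If $v\not\sim v'$, then no edge is incident both to a descendant of $v$ and to a descendant of $v'$. In that case $Y_v$ and $Y_{v'}$ are conditionally independent.

For $u\in\mathcal T_j$ and $k\ge j$, let $Z_{u,k}$ be the sum of $W_v$ over the descendants $v\in\mathcal T_k$ of $u$. This is a non-negative martingale in $k$. With sums over the same vertices $v$,
\[
\E\big((Z_{u,k+1}-Z_{u,k})^2\,\big|\,\mathcal F_k\big)\le4\sum_v\E(Y_v^2\mid\mathcal F_k)\lesssim\sum_vW_v^2\lesssim2^{-(k-j)}W_uZ_{u,k}.
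\]
So it converges almost surely and in $L^2$. The limits $\mu[u]=\lim_kZ_{u,k}$ are additive. They define a random measure $\mu$ on the sequences $o\,\omega w_1\omega w_2\cdots$, with
\[
\E\mu(\Sigma)=1,\qquad\E(\mu[u]^2\mid\mathcal F_j)\lesssim W_u^2 .
\]
Consequently,
\[
\E\sum_{u\in\mathcal T_j}\mu[u]\,\mathbf 1_{\{\mu[u]>\varphi^s(C_u)\}}
\le\E\sum_{u\in\mathcal T_j}\frac{\mu[u]^2}{\varphi^s(C_u)}\lesssim2^{-j}\,\E\sum_{u\in\mathcal T_j}W_u=2^{-j}.
\]
Hence, almost surely, $\mu$-almost every $x$ satisfies $\mu[x|_{j\ell}]\le\varphi^s(C_{x|_{j\ell}})$ for all large $j$.

With positive probability, $\mu\ne0$. We then restrict $\mu$ to a set of positive measure on which this inequality holds for all $j\ge j_0$, and normalise. The resulting measure $\tilde\mu$ satisfies $\sup_v\tilde\mu[v]/\varphi^s(C_v)<\infty$, because by \eqref{eq:sv} the generations between two multiples of $\ell$ cost only a bounded factor.

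Finally, any $\ell$ consecutive letters of a sequence in the support of $\tilde\mu$ include all three letters. By \eqref{eq:prod}, $\tilde\mu[v;t]=0$ unless all $t_j\ge\delta^{\ell+2}$. For such $t$ we have $\varphi^s(C_vD_t)\gtrsim\varphi^s(C_v)$. So $\tilde\mu$ is $s$-admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
Apply Theorem~\ref{thm:noise} conditionally on the rates of the generations other than $1,4,9,\ldots$. Together with Lemma~\ref{lem:measure}, it shows that $\dim_HX\ge s$ with positive probability. By the zero-one law, this holds almost surely. Letting $s\to s_*$, we get $\dim_HX\ge s_*$. We have already seen that $\overline{\dim}_BX=s_0\le s_*$.
\end{proof}

\section{An edge net with different Hausdorff and box dimensions}\label{sec:gap}

Fix $0<\beta<1/9$, and let $\Pi$ be the plane of a face of $P_0$. At a vertex of $P_n$ that lies in $\Pi$, two edges lie in $\Pi$ and the third leaves it. Give the third edge the rate $1-2\beta$ at this vertex, and let all other rates be $\beta$. These rates are $\beta$-regular. Any two rates at the same vertex have sum at most $1-\beta$, so the rates are also regular in the sense of \cite{BDS}.

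\begin{lemma}\label{lem:exH}
For these rates, $\dim_HX\le1+\log3/\log\frac1{3\beta}$.
\end{lemma}

\begin{proof}
If all prefixes of $x$ lie in $\Pi$, then $\pi(x)$ is a limit of boundary points of the decreasing convex polygons $P_n\cap\Pi$. So it lies on the boundary of the planar convex set $P_\infty\cap\Pi$, which has dimension $1$.

The rest of $X$ is covered by the countably many sets $X_v$ with $a_v\notin\Pi$. Every descendant $u$ of such a vertex lies off $\Pi$, so $p_{u,1}=p_{u,2}=p_{u,3}=\beta$. By \eqref{eq:C}, $\|\cof C_{u,i}\|\le3\beta$. By \eqref{eq:phi} and \eqref{eq:sv}, for $1<s<2$,
\[
\sum_{w\in\{1,2,3\}^n}\varphi^s(C_{vw})\lesssim3^n(3\beta)^{(s-1)n}.
\]
If $3(3\beta)^{s-1}<1$, this tends to zero. Covering each $T_{vw}$ by balls of radius $\alpha_2(C_{vw})$ then shows that $\mathcal H^s(X_v)=0$.
\end{proof}

Put $\chi_\beta=-2\beta\log(2\beta)-(1-2\beta)\log(1-2\beta)$.

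\begin{lemma}\label{lem:exB}
For these rates, $\underline{\dim}_BX\ge2-\chi_\beta^{-1}\log\frac1{1-2\beta}$.
\end{lemma}

\begin{proof}
In each step, a side of length $l$ of the polygon $P_n\cap\Pi$ shrinks to length $(1-2\beta)l$. A vertex between sides of lengths $l$ and $l'$ produces a new side of length at most $\beta(l+l')$. Let $\gamma>0$. By convexity, the sum of the $(1+\gamma)$th powers of the side lengths is multiplied in each step by at most
\[
\rho(\gamma)=(1-2\beta)^{1+\gamma}+(2\beta)^{1+\gamma}.
\]
Fix $0<\chi<\chi_\beta$. Since $\rho(0)=1$ and $\rho'(0)=-\chi_\beta$, we can choose $\gamma>0$ with $\rho(\gamma)<e^{-\gamma\chi}$.

For a vertex $v$ of $P_n\cap\Pi$, let $l_v$ be the length of the longer of its two sides. Summing over these vertices,
\[
\sum_{l_v>e^{-\chi n}}l_v\le e^{\gamma\chi n}\sum_vl_v^{1+\gamma}\lesssim\big(e^{\gamma\chi}\rho(\gamma)\big)^n\to0 .
\]
On the other hand, $\sum_vl_v$ is at least the perimeter of the polygon. This is bounded below, because the polygon contains a fixed point from the interior of each original side. So for large $n$, the vertices with $l_v\le e^{-\chi n}$ satisfy $\sum l_v\gtrsim1$.

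Two columns of $A_v$ have length at most $l_v$, so $\alpha_2(C_v)\lesssim l_v$. The component of the remaining column orthogonal to $\Pi$ is multiplied by $1-2\beta$ in every step. Hence
\[
\alpha_1(C_v)\alpha_2(C_v)\asymp\|\cof A_v\|\gtrsim l_v(1-2\beta)^n .
\]
Thus, for a suitable constant $K$ and all large $n$, we have $\Theta(Ke^{-\chi n})\gtrsim(1-2\beta)^n$. Theorem~\ref{thm:main} gives $\underline{\dim}_BX\ge2-\chi^{-1}\log\frac1{1-2\beta}$. Let $\chi\to\chi_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We have $\chi_\beta\ge2\beta\log\frac1{2\beta}$ and $\log\frac1{1-2\beta}=O(\beta)$. So, as $\beta\to0$, the bounds in Lemmas~\ref{lem:exH} and \ref{lem:exB} tend to $1$ and $2$, respectively.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDS} B.~B\'ar\'any, G.~Domokos and \'A.~Szesztay. On an abrasion motivated fractal model. arXiv:2402.17765, 2024.

\bibitem{BHR} B.~B\'ar\'any, M.~Hochman and A.~Rapaport. Hausdorff dimension of planar self-affine sets and measures. \emph{Invent. Math.}, 216:601--659, 2019.

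\bibitem{BKR} B.~B\'ar\'any, A.~K\"aenm\"aki and M.~Rams. Self-affine sponges with random contractions. arXiv:2505.04383, 2025.

\bibitem{F86} K.~J. Falconer. Random fractals. \emph{Math. Proc. Cambridge Philos. Soc.}, 100:559--582, 1986.

\bibitem{F88} K.~J. Falconer. The Hausdorff dimension of self-affine fractals. \emph{Math. Proc. Cambridge Philos. Soc.}, 103:339--350, 1988.

\bibitem{Feng} D.-J. Feng. Lyapunov exponents for products of matrices and multifractal analysis. Part II: General matrices. \emph{Israel J. Math.}, 170:355--394, 2009.

\bibitem{GM} Y.~Gu and J.~J. Miao. Dimension theory of non-autonomous iterated function systems. arXiv:2309.08151, 2023.

\bibitem{JPS} T.~Jordan, M.~Pollicott and K.~Simon. Hausdorff dimension for randomly perturbed self affine attractors. \emph{Comm. Math. Phys.}, 270:519--544, 2007.

\bibitem{KR} P.~L. Krapivsky and S.~Redner. Smoothing a rock by chipping. \emph{Phys. Rev. E}, 75:031119, 2007.

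\bibitem{L} D.~G. Larman. On the Besicovitch dimension of the residual set of arbitrarily packed disks in the plane. \emph{J. London Math. Soc.}, 42:292--302, 1967.

\bibitem{LPZ} J.~Li, W.~Pan and Z.~Zhang. Dimension of affine iterated function systems on $\R^d$. arXiv:2610.15485, 2026.

\bibitem{MN} S.~Maio and D.~Ntalampekos. On the Hausdorff dimension of the residual set of a packing by smooth curves. arXiv:2010.15000, 2020.

\bibitem{M} P.~Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.

\bibitem{MW} R.~D. Mauldin and S.~C. Williams. Random recursive constructions: asymptotic geometric and topological properties. \emph{Trans. Amer. Math. Soc.}, 295:325--346, 1986.

\bibitem{MeSa} S.~Merenkov and M.~Sabitova. From Apollonian packings to homogeneous sets. arXiv:1402.5632, 2014.

\bibitem{MS} I.~D. Morris and C.~Sert. A variational principle relating self-affine measures to self-affine sets. Preprint, 2023.

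\bibitem{R} A.~Rapaport. On self-affine measures associated to strongly irreducible and proximal systems. \emph{Adv. Math.}, 449, 2024.

\end{thebibliography}

\end{document}
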